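\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{maintheorem}{Theorem~\ref{thm:main}}

\newcommand{\CCC}{\mathcal{C}}
\newcommand{\HHH}{\mathcal{H}}
\newcommand{\KKK}{\mathcal{K}}
\newcommand{\exc}{\operatorname{exc}}
\newcommand{\Wone}{\mathrm{W}[1]}

\title{Stability does not make FO model checking tractable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a stable class of graphs on which FO model checking, and even the independent set problem, is $\Wone$-hard under randomised reductions. The recent theorem that model checking is fixed-parameter tractable on all hereditary dependent classes therefore does not extend beyond hereditary classes, even if dependence is strengthened to stability. Our reduction hides a worst-case instance of the clique problem in a sparse random graph. Apart from boundedly many edges which record the answer, the result satisfies the same sentences as the random graph. We also show that on a stable class, differential games may distinguish all pairs from an arbitrarily large set of vertices. This gives negative answers to two questions of Gajarsk\'y, Gorsky and Kreutzer on stable classes.
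\end{abstract}

\section{Introduction}
\label{sec:intro}

In the first-order (FO) model checking problem we receive a graph $G$ and a sentence $\varphi$, and have to decide whether $G\models\varphi$. The problem contains \textsc{Clique}, so it is not expected to be fixed-parameter tractable (fpt) on all graphs. The aim is to find the properties of a graph class which make it tractable.

For sparse graphs, a line of work starting with classes of bounded degree~\cite{seese} ended with nowhere dense classes~\cite{gks}. Gajarsk\'y, Gorsky and Kreutzer~\cite{ggk} introduced differential games in order to handle interpretations of nowhere dense classes, and proposed \emph{stable} classes as a further target. These are the classes in which no formula defines arbitrarily long linear orders on tuples. Since then, fpt algorithms have been found for interpretations of classes of locally bounded clique-width~\cite{blcw} and of nowhere dense classes~\cite{dms}, and for monadically stable classes~\cite{demmpt}. Very recently Dreier, M\"ahlmann and Toru\'nczyk~\cite{dmt}, building on~\cite{dmpt}, covered all monadically dependent classes.

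All these results concern classes which stay tame when the vertices are coloured arbitrarily. Stability, and the weaker notion of dependence, only ask that the graphs themselves are tame. For hereditary classes there is no difference~\cite{bl}. Consequently, under the usual complexity assumption, a hereditary class has fpt model checking if and only if it is dependent~\cite{flipbreak,dmt}. Without heredity, dependence is not necessary: the class of finite fields is tractable~\cite{braunfeld} but not dependent~\cite{duret}. To our knowledge it has been open whether dependence, or at least stability, is sufficient.

There is a reason why the usual hardness proofs say nothing about this. They encode the input graph so that a formula can read it back, and that formula then also defines long orders. A reduction to a stable class has to keep the input away from every formula, while still allowing one sentence to find the answer.

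In this paper we show that this can be done. Our contributions are the following.
\begin{enumerate}
\item We show how to hide a graph $G$ with at most one $k$-clique in a sparse random graph of polynomial size. The result contains a certain biclique exactly when $G$ has a $k$-clique, up to a small probability of error. After deleting a number of edges bounded in terms of $k$, it satisfies every sentence which the random graph almost surely satisfies (Theorem~\ref{thm:hiding}).
\item We combine these graphs, for all $k$, into one stable class. This gives our main result.
\begin{maintheorem}
There is a decidable stable class $\CCC$ of graphs with the following property. If \textsc{Independent Set} is fpt on $\CCC$, and in particular if FO model checking is fpt on $\CCC$, then every problem in $\Wone$ has a randomised fpt algorithm with bounded error.
\end{maintheorem}
Problem~5 of~\cite{ggk} asks whether the methods of that paper can be used for model checking on stable classes, and does not assume heredity. The theorem shows that, in this generality, no method is likely to succeed.
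\item Problem~1 of~\cite{ggk} asks whether, on a stable class, a differential game with a fixed number of rounds can pairwise distinguish only boundedly many vertices. We give an unconditional counterexample (Theorem~\ref{thm:game}).
\end{enumerate}

We rely on two earlier lines of work. The first is the almost sure theory of sparse random graphs, due to Shelah and Spencer~\cite{ss}. It is stable by work of Baldwin, Shi and Shelah~\cite{bshi,bshelah}, and we use its axiomatisation by Laskowski~\cite{laskowski}. The second is Lin's reduction from \textsc{Clique} to \textsc{Biclique}~\cite{lin}, from which we take the idea of matching the edges of $G$ against random sets of vertices. Cliques planted in sparse random graphs are known to be hard to detect for circuits of bounded depth~\cite{rossman}, which makes our theorem plausible. What is new here is that a \emph{worst-case} instance can be placed in such a graph without disturbing its theory.

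\section{Overview of our approach}
\label{sec:overview}

Let $\alpha\in(0,1)$ be irrational. The random graph with $N$ vertices and edge probability $N^{-\alpha}$ is described by two kinds of axioms. The sparsity axioms forbid each graph with $v$ vertices and $e$ edges for which $v-\alpha e<0$. The extension axioms say that every sufficiently sparse way of attaching new vertices to a tuple occurs. These axioms alone imply stability. It is therefore enough to construct graphs which satisfy more and more of them as $N$ grows, and we never have to analyse an arbitrary formula.

In Section~\ref{sec:hiding} we start from a graph $G$ and put $s=\binom k2$. We take many random subsets of $V(G)$, and form a bipartite graph $I$ by joining each edge of $G$ to the subsets which contain it. A set of $s$ edges covers only $k$ vertices if it forms a clique, and covers more vertices otherwise. With suitable parameters, the edges of a $k$-clique are then the only $s$ edges with many common neighbours in $I$.

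The graph $I$ still reveals much of $G$, so we superimpose a random graph with $1/s<\alpha<1/(s-1)$. In this random graph any $s-1$ vertices have many common neighbours, but no $s$ vertices do. The noise thus covers up all near-solutions and creates no solution. The extension axioms hold because $I$ occupies few vertices. The main work is to verify the sparsity axioms for subgraphs which mix edges of $I$ with random edges. The difficulty is that a subset with $j$ elements may have about $j^2$ neighbours in $I$, while its probability only has an exponent linear in $j$. We control these additional edges by a degeneracy argument, and charge them to the edges of $G$, of which there are far fewer than $N$.

If $G$ has exactly one $k$-clique, then boundedly many edges are responsible for all failures of the axioms. Such edges can be named by parameters and do not affect stability. In Section~\ref{sec:fixed} this gives a stable class $\HHH_k$ for each $k$. The union of these classes is not stable, since $\alpha$ tends to $0$ as $k$ grows. In Section~\ref{sec:main} we repair this by stretching the $k$-th class along paths of length $k$. For any given formula, all but finitely many of the stretched classes then look like interpretations of graphs of locally bounded treewidth.

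Section~\ref{sec:games} contains the counterexample for differential games and is independent of the reduction.

\section{Preliminaries}
\label{sec:prelim}

Graphs are simple and undirected, and they are finite except when they occur as models of a theory. A labelled graph carries finitely many unary predicates. We write $[n]=\{1,\dots,n\}$. An \emph{embedding} is an isomorphism onto an induced subgraph.

A problem with parameter $k$ is \emph{fpt on} $\CCC$ if some algorithm solves it on all $n$-vertex graphs from $\CCC$ in time $f(k)n^c$, with $f$ computable and $c$ constant. Nothing is required on other inputs. \textsc{Clique} and \textsc{Independent Set} are parameterised by the size of the solution, and are $\Wone$-complete on the class of all graphs.

\subsection{Stability}

A \emph{ladder} of length $L$ for a formula $\varphi(\bar x;\bar y)$ in a graph $G$ consists of tuples $\bar a_1,\bar b_1,\dots,\bar a_L,\bar b_L$ such that $G\models\varphi(\bar a_i;\bar b_j)$ if and only if $i\le j$. A class of (labelled) graphs is \emph{stable} if for every formula there is a bound on the length of its ladders in the members of the class. A theory is stable if the class of its models is. Every stable class is dependent, that is, every formula has bounded VC-dimension on it.

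Classes of locally bounded treewidth are nowhere dense, so the following theorem applies to them.

\begin{theorem}[\cite{pz,adler}]
\label{thm:nd}
Every nowhere dense class of graphs, labelled with a fixed finite set of labels, is stable.
\end{theorem}

\subsection{Interpretations}

We allow interpretations of any dimension. The vertex set of the new graph is a disjoint union of finitely many definable sets of tuples, called \emph{sorts}. Adjacency between any two sorts is given by a formula.

\begin{lemma}
\label{lem:interp}
The image of a stable class under a fixed interpretation is stable.
\end{lemma}

\begin{proof}
A long ladder in the image contains a long ladder in which the sorts of the entries of $\bar a_i\bar b_i$ do not depend on $i$. For each of the finitely many choices of sorts, the formula translates into a formula about the original graph, and the ladder becomes a ladder for this translation.
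\end{proof}

\subsection{Sparse random graphs}

Fix an irrational $\alpha\in(0,1)$. For a finite graph $F$ let
\[
\delta(F)=|V(F)|-\alpha|E(F)| .
\]
Let $\KKK_\alpha$ be the class of finite graphs in which every subgraph has $\delta\ge0$. For an induced subgraph $F_0$ of $F_1$ we write $F_0\le F_1$ if $\delta(F_1[S])\ge\delta(F_0)$ whenever $V(F_0)\subseteq S\subseteq V(F_1)$. In this case $F_0\in\KKK_\alpha$ implies $F_1\in\KKK_\alpha$, because for every $S\subseteq V(F_1)$ we have
\[
\delta(F_1[S])\ \ge\ \delta(F_1[S\cap V(F_0)])+\delta(F_1[S\cup V(F_0)])-\delta(F_0).
\]
The theory $S_\alpha$ consists of the axioms of graphs and the following sentences.
\begin{itemize}
\item \emph{Sparsity axioms.} For each finite $F$ with $\delta(F)<0$: there is no subgraph isomorphic to $F$.
\item \emph{Extension axioms.} For all $F_0\le F_1$ in $\KKK_\alpha$: every embedding of $F_0$ extends to an embedding of $F_1$.
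\end{itemize}
By $\mathbb G(N,p)$ we denote the random graph on $[N]$ in which each pair is an edge independently with probability $p$.

\begin{theorem}[\cite{ss,bshi,bshelah,laskowski}]
\label{thm:ss}
The theory $S_\alpha$ is complete and stable. Each of its sentences holds in $\mathbb G(N,N^{-\alpha})$ with probability tending to $1$ as $N\to\infty$.
\end{theorem}

\subsection{Games}

Let $D(u,v)$ be the symmetric difference of the neighbourhoods of $u$ and $v$. The \emph{differential game}~\cite{ggk} is played on one labelled graph, starting from two vertices $a_0,b_0$. In round $i$ the Spoiler chooses an index $j<i$ and a vertex of $D(a_j,b_j)$, which he names $a_i$ or $b_i$. The Duplicator supplies the other one of $a_i,b_i$ from the same set $D(a_j,b_j)$. The Spoiler wins if, after the agreed number of rounds, $a_i\mapsto b_i$ is not a label-preserving isomorphism between induced subgraphs.

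\section{Hiding a graph in a random graph}
\label{sec:hiding}

In this section and the next we fix $k\ge4$ and put
\[
s=\binom k2,\qquad \alpha=\frac1{s-1/\sqrt2},\qquad \ell=2s^2 .
\]
The number $\alpha$ is irrational, and
\begin{equation}
\label{eq:alpha}
\frac1s<\alpha<\frac1{s-1},\qquad \delta(K_{s,\ell})=s-\frac{\ell\alpha}{\sqrt2}<0 .
\end{equation}
We first describe the reduction, and then verify the two kinds of axioms in turn.

\subsection{The construction}

We call $N$ \emph{admissible} if $N=h^{2k}$ for a power of two $h$, and $N^{1/16}\ge2\ell$. An \emph{input for $N$} is a graph $G$ with at most $N^{1/16}$ vertices and at most one $k$-clique. Limits are taken along admissible $N$, and all estimates are uniform in the input $G$.

Let $p$ be a multiple of $N^{-3}$, computed by a fixed approximation procedure, with $0\le N^{-\alpha}-p\le2N^{-3}$. We can sample $\mathbb G(N,p)$ with fair coins, and its total variation distance from $\mathbb G(N,N^{-\alpha})$ is at most $1/N$.

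Let $B$ be a set of $2\ell h^k$ new elements and let $Z=E(G)\cup B$. Then
\[
|Z|\le N^{1/8}+N^{9/16}\le2N^{9/16}\le N,
\]
and we identify $Z$ with an initial segment of $[N]$ by some fixed rule.

\begin{definition}
\label{def:H}
The random graph $H=H(G,N)$ on $[N]$ is obtained as follows, with all random choices independent.
\begin{enumerate}
\item For each $b\in B$ choose $T_b\subseteq V(G)$ by including each vertex with probability $1/h$.
\item Let $I$ be the bipartite graph on $Z$ in which $e\in E(G)$ is adjacent to $b\in B$ if $e\subseteq T_b$.
\item Choose $R$ according to $\mathbb G(N,p)$, and put $H=I\cup R$.
\end{enumerate}
\end{definition}

We also need a variant which is only used in the analysis. If $G$ has no $k$-clique, put $I^-=I$. Otherwise let $Q$ be its $k$-clique, let $e_0$ be the first edge of $Q$, and let
\[
B_Q=\{b\in B : Q\subseteq T_b\}.
\]
Then $I^-$ is obtained from $I$ by deleting the edges between $e_0$ and $B_Q$. In both cases we put $H^-=I^-\cup R$.

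\begin{lemma}
\label{lem:cover}
Any $s$ neighbours of a vertex $b\in B$ in $I^-$, regarded as edges of $G$, cover at least $k+1$ vertices.
\end{lemma}

\begin{proof}
Otherwise they are all the edges of a $k$-clique, which has to be $Q$. Then $b\in B_Q$, and $e_0$ is one of these neighbours. But the edge between $e_0$ and $b$ was deleted.
\end{proof}

\subsection{The sparsity axioms}

By~\eqref{eq:alpha}, a vertex with at most $s-1$ edges does not decrease $\delta$. We first bound the number of edges beyond this allowance. The \emph{excess} of a subgraph $X$ of $I^-$ is
\[
\exc(X)=\sum_{b\in V(X)\cap B}\max\bigl(0,\ \deg_X(b)-(s-1)\bigr).
\]

\begin{lemma}
\label{lem:excess}
For every $m$ there is a number $c$, computable from $k$ and $m$, such that the following holds with probability at least $1-cN^{-1/80}$. Every subgraph $X$ of $I^-$ with at most $m$ vertices satisfies
\[
\exc(X)\le\frac s2\,|V(X)\cap E(G)| .
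\]
\end{lemma}

\begin{proof}
Call a pair of non-empty sets $U\subseteq V(G)$ and $B'\subseteq B$ \emph{crowded} if
\begin{itemize}
\item $|U|\le2m$ and $|B'|\le m$,
\item $|T_b\cap U|\ge k+1$ for every $b\in B'$, and
\item every $u\in U$ lies in $T_b$ for more than $s/2$ elements $b\in B'$.
\end{itemize}
Fix the sizes of $U$ and $B'$ and the pattern of incidences $u\in T_b$ between them. The number of possibilities is bounded by a computable function of $m$. If the pattern has $\iota$ incidences, then $\iota\ge(k+1)|B'|$ and $\iota\ge s|U|/2$. Since $|V(G)|\le h^{k/8}$, the expected number of its occurrences is at most
\[
(2\ell)^m\,h^{k|U|/8+k|B'|-\iota}.
\]
As $k\ge4$, we have
\[
k|B'|-\iota\ \le\ -\frac{\iota}{k+1}\ \le\ -\frac{k(k-1)}{4(k+1)}|U|\ \le\ -\frac{3k}{20}|U| .
\]
The expectation is therefore at most $(2\ell)^mh^{-k/40}=(2\ell)^mN^{-1/80}$. So with the required probability there is no crowded pair.

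Assume this, and argue by induction on $|V(X)\cap E(G)|$. Let $B'$ be the set of vertices of $B$ with degree at least $s$ in $X$. If $B'$ is empty, then $\exc(X)=0$. Otherwise let $A'\subseteq E(G)$ be the set of neighbours of $B'$ in $X$, and let $U$ be the set of endpoints of the edges in $A'$. The first condition above holds, and the second holds by Lemma~\ref{lem:cover}. Hence the third one fails: some $u\in U$ lies in $T_b$ for at most $s/2$ elements $b\in B'$.

Choose $e\in A'$ with $u\in e$. Then $e$ has at most $s/2$ neighbours in $B'$, so deleting $e$ from $X$ lowers the excess by at most $s/2$. The induction hypothesis applied to $X-e$ completes the proof.
\end{proof}

We now add the random edges.

\begin{lemma}
\label{lem:sparse}
For every $m$ there are rationals $c$ and $\varepsilon>0$, computable from $k$ and $m$, such that with probability at least $1-cN^{-\varepsilon}$ every subgraph of $H^-$ with at most $m$ vertices has $\delta\ge0$.
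\end{lemma}

\begin{proof}
A \emph{template} is a graph $F$ with at most $m$ vertices and $\delta(F)<0$, together with a partition of its vertices into sets $A_F,B_F,O_F$ and a set of \emph{marked} edges between $A_F$ and $B_F$. Writing $d_b$ for the number of marked edges at $b\in B_F$, we require
\begin{equation}
\label{eq:template}
\sum_{b\in B_F}\max\bigl(0,\ d_b-(s-1)\bigr)\le\frac s2|A_F| .
\end{equation}
A \emph{copy} of the template is an injection $V(F)\to[N]$ which maps $A_F$ into $E(G)$, maps $B_F$ into $B$, maps marked edges to edges of $I^-$, and maps unmarked edges to edges of $R$.

Suppose that the conclusion of Lemma~\ref{lem:excess} holds and that $H^-$ has a subgraph with at most $m$ vertices and $\delta<0$. By marking its edges from $I^-$ we obtain a copy of a template. There are finitely many templates, so it suffices to show that the expected number of copies of each one is at most $(2\ell)^mN^{\delta(F)}$.

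There are at most $N^{|A_F|/8}$ ways to map $A_F$ into $E(G)$. Fix one of them and consider $b\in B_F$. Its $d_b$ marked neighbours are mapped to distinct edges of $G$, which cover some number $j$ of vertices. A given element of $B$ is adjacent in $I$ to all these edges with probability $h^{-j}$. The expected number of suitable images of $b$ is thus at most $2\ell h^{k-j}$. We claim that
\begin{equation}
\label{eq:vertex}
h^{k-j}\le N^{1-\alpha\min(d_b,\,s-1)} .
\end{equation}
If $j\ge k$, the left side is at most $1$, and the right side is at least $1$ by~\eqref{eq:alpha}. If $j<k$, then $k(j-1)/2\le s-1$, and so
\[
\alpha d_b\le\frac{\binom j2}{s-1}\le\frac jk .
\]
The right side of~\eqref{eq:vertex} is then at least $N^{(k-j)/k}=h^{2(k-j)}$. This proves the claim.

Let $F$ have $e_1$ marked and $e_2$ unmarked edges. The sets $T_b$ and the edges of $R$ are mutually independent, $p\le N^{-\alpha}$, and each vertex of $O_F$ has at most $N$ images. Hence the expected number of copies is at most $(2\ell)^mN^\gamma$, where
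\[
\gamma=\frac{|A_F|}8+|B_F|-\alpha\sum_{b\in B_F}\min(d_b,s-1)+|O_F|-\alpha e_2 .
\]
By~\eqref{eq:template}, the sum is at least $e_1-s|A_F|/2$. Moreover $\alpha s/2\le3/5$, because $s\ge6$. We conclude that
\[
\gamma\le\Bigl(\frac18+\frac35\Bigr)|A_F|+|B_F|+|O_F|-\alpha(e_1+e_2)\le\delta(F). \qedhere
\]
\end{proof}

\subsection{The extension axioms}

The edges of $I^-$ may spoil an extension which exists in $R$. We avoid them by finding extensions whose new vertices lie outside $Z$.

\begin{lemma}
\label{lem:extension}
Every extension axiom of $S_\alpha$ holds in $H^-$ with probability tending to $1$.
\end{lemma}

\begin{proof}
Let $F_0\le F_1$ be in $\KKK_\alpha$, with $v_0$ and $v_1$ vertices respectively. We call the vertices of $F_1$ outside $F_0$ \emph{new}. A \emph{root} is an injection $f\colon V(F_0)\to[N]$ which maps non-adjacent vertices of $F_0$ to non-adjacent vertices of $R$. A \emph{continuation} of $f$ is an injection $V(F_1)\to[N]$ which extends $f$ and which, with respect to $R$, preserves adjacency and non-adjacency of all pairs containing a new vertex.

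Every embedding of $F_0$ into $H^-$ is a root, and $H^-$ agrees with $R$ on all pairs not contained in $Z$. It is therefore enough to show that, with probability tending to $1$, every root has a continuation which maps no new vertex into $Z$. This event depends only on $R$ and $Z$. The distribution of $R$ is invariant under permutations of $[N]$, so we may compute the probability as if $Z$ were a uniformly random set of its size, independent of $R$.

Put $t=3v_0+1$. For a spanning subgraph $F_0'$ of $F_0$, form $F'$ by gluing $t$ copies of $F_1$ along $V(F_0)$ and replacing $F_0$ by $F_0'$. The changes in $\delta$ caused by the different copies add up, and they do not depend on the edges inside $V(F_0)$. Hence $F_0'\le F'$, and both graphs are in $\KKK_\alpha$. By Theorem~\ref{thm:ss}, with probability tending to $1$ the graph $R$ satisfies the extension axioms of all these finitely many pairs. Every root then has $t$ continuations whose sets of new vertices are pairwise disjoint.

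Fix such an $R$, and fix $t$ such continuations for each root. For a given root, the probability that $Z$ meets all $t$ sets of new vertices is at most
\[
(v_1|Z|/N)^t\le(2v_1)^tN^{-7t/16}.
\]
There are at most $N^{v_0}$ roots and $7t/16>v_0$, so a union bound finishes the proof.
\end{proof}

Lemmas~\ref{lem:sparse} and~\ref{lem:extension} together with compactness give the following.

\begin{theorem}
\label{thm:hiding}
Every sentence which follows from $S_\alpha$ holds in $H^-$ with probability tending to $1$ as $N\to\infty$, uniformly over all inputs $G$ for $N$.
\end{theorem}

\section{A stable class for each clique size}
\label{sec:fixed}

We now collect the typical outputs of the reduction into a class. The number $\alpha$ is algebraic, so the axioms of $S_\alpha$ can be listed effectively, and uniformly in $k$, as $\sigma_1,\sigma_2,\dots$ For admissible $N$, let $g(N)$ be the largest $g\in\{0,\dots,N\}$ such that, for every input $G$ for $N$, the graph $H^-$ satisfies $\sigma_1,\dots,\sigma_g$ with probability at least $9/10$. All these probabilities are dyadic rationals, so $g(N)$ can be computed from $k$ and $N$ by exhaustive search. The reduction will not need to compute it. By Theorem~\ref{thm:hiding} we have $g(N)\to\infty$.

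\begin{definition}
The class $\HHH_k$ consists of all graphs on $[N]$, for admissible $N$, from which one can delete at most $3\ell$ edges so that the resulting graph satisfies $\sigma_1,\dots,\sigma_{g(N)}$.
\end{definition}

\begin{lemma}
\label{lem:Hstable}
The class $\HHH_k$ is stable.
\end{lemma}

\begin{proof}
Let $\varphi(\bar x;\bar y)$ be a formula and let $\bar z$ be a tuple of $6\ell$ new variables. Form $\varphi^+(\bar x;\bar y\bar z)$ by replacing each atom $E(u,v)$ with a formula expressing
\[
E(u,v)\ \lor\ \Bigl(u\ne v\ \land\bigvee_{i\le3\ell}\{u,v\}=\{z_{2i-1},z_{2i}\}\Bigr).
\]
By Theorem~\ref{thm:ss} there is an $L$ such that no model of $S_\alpha$ has a ladder of length $L$ for $\varphi^+$. By compactness, this already follows from $\sigma_1,\dots,\sigma_g$ for some $g$.

Let $H\in\HHH_k$ have $N$ vertices, where $g(N)\ge g$, and let $H'$ be obtained from $H$ as in the definition. Choose $\bar c$ to list the endpoints of the deleted edges, padded with pairs of equal vertices. Then $H\models\varphi(\bar a;\bar b)$ if and only if $H'\models\varphi^+(\bar a;\bar b\bar c)$. So $H$ has no ladder of length $L$ for $\varphi$. Only finitely many graphs in $\HHH_k$ have $g(N)<g$, and the lemma follows.
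\end{proof}

\begin{lemma}
\label{lem:reduction}
There is a randomised algorithm which, given $k\ge4$ and an $n$-vertex graph $G$ with at most one $k$-clique, outputs a graph $H$ in time $f(k)n^{O(1)}$, with $f$ computable. With probability at least $2/3$, we have $H\in\HHH_k$, and $H$ contains $K_{s,\ell}$ as a subgraph if and only if $G$ has a $k$-clique.
\end{lemma}

\begin{proof}
By~\eqref{eq:alpha} and Lemma~\ref{lem:sparse} with $m=s+\ell$, we can compute from $k$ a number $N_0$ such that, for all admissible $N\ge N_0$ and all inputs, $H^-$ contains $K_{s,\ell}$ with probability at most $1/100$. The algorithm takes the least admissible $N\ge\max(N_0,n^{16})$ and outputs $H(G,N)$. Consecutive admissible numbers differ by a factor of $4^k$, which gives the running time.

If $G$ has no $k$-clique, then $H=H^-$. With probability at least $9/10-1/100$, this graph is in $\HHH_k$ and does not contain $K_{s,\ell}$.

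Suppose that $G$ has a $k$-clique $Q$. The size of $B_Q$ is binomially distributed with mean $2\ell$. By Chebyshev's inequality, $\ell\le|B_Q|\le3\ell$ with probability at least $1-2/\ell\ge35/36$. In this case the $s$ edges of $Q$ and any $\ell$ elements of $B_Q$ form a $K_{s,\ell}$ in $H$, and $H^-$ arises from $H$ by deleting at most $3\ell$ edges. So with probability at least $9/10-1/36$, the graph $H$ is in $\HHH_k$ and contains $K_{s,\ell}$.
\end{proof}

\section{A single stable class}
\label{sec:main}

We now let $k$ vary, and at the same time pass from bicliques to independent sets. Put $r=s+\ell$, and let $F$ be a copy of $K_{s,\ell}$ with vertex set $[r]$.

We first define a graph $\Gamma_k$, whose vertices we call \emph{nodes}. For each $i\in[r]$ take a path $P_i$ with nodes $(i,1),\dots,(i,rk)$. For all $i<j$ in $[r]$ take a path $P_{ij}$ with $k$ new nodes, join its first node to $(i,jk)$, and join its last node to $(j,ik)$. The nodes $(i,jk)$ with $i\ne j$ are the \emph{junctions}. They have degree at most $3$ and are pairwise at distance at least $k$. All other nodes have degree at most $2$, and every cycle contains at least two junctions. Let $\kappa=|V(\Gamma_k)|$.

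Given a graph $H$, we assign to each node a set of \emph{values}.
\begin{itemize}
\item The values of a node of $P_i$ are the vertices of $H$.
\item The values of a node of $P_{ij}$ are the pairs $(u,v)$ of distinct vertices of $H$, where we require $uv\in E(H)$ if $ij\in E(F)$.
\end{itemize}
Values of adjacent nodes on the same path are \emph{compatible} if they are equal. A value $(u,v)$ of the first node of $P_{ij}$ is compatible only with the value $u$ of $(i,jk)$. A value $(u,v)$ of its last node is compatible only with the value $v$ of $(j,ik)$.

\begin{definition}
The vertices of $J_k(H)$ are the pairs $(x,a)$, where $x$ is a node and $a$ is a value of $x$. Distinct vertices $(x,a)$ and $(y,b)$ are adjacent if $x=y$, or if $xy\in E(\Gamma_k)$ and the values $a,b$ are not compatible. The class $\CCC$ consists of all graphs isomorphic to $J_k(H)$ for some $k\ge4$ and $H\in\HHH_k$.
\end{definition}

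The graph $J_k(H)$ has at least $k$ vertices and at least $|V(H)|$ vertices. Membership in $\CCC$ can therefore be decided by exhaustive search.

\begin{lemma}
\label{lem:is}
The graph $J_k(H)$ has an independent set of size $\kappa$ if and only if $H$ contains $K_{s,\ell}$ as a subgraph.
\end{lemma}

\begin{proof}
An independent set of size $\kappa$ is the same as a choice of one value for each node, with compatible values on adjacent nodes. Such a choice has a constant value $u_i$ on each $P_i$, and the value $(u_i,u_j)$ on $P_{ij}$. By the definition of the values, it exists exactly when $i\mapsto u_i$ is injective and maps the edges of $F$ to edges of $H$.
\end{proof}

\begin{lemma}
\label{lem:Cstable}
The class $\CCC$ is stable.
\end{lemma}

\begin{proof}
Suppose that some formula has a ladder of length $i$ in $J_{k_i}(H_i)$ for every $i$, where $H_i\in\HHH_{k_i}$. After passing to a subsequence, either $k_i$ is constant or $k_i\to\infty$.

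For fixed $k$, the map $H\mapsto J_k(H)$ is an interpretation with one sort for each node. The first case therefore contradicts Lemmas~\ref{lem:Hstable} and~\ref{lem:interp}.

For the second case we define a labelled graph $Y_k(H)$. Its vertices are the vertices of $J_k(H)$ and the nodes, and the nodes carry a label. Its edges are the edges of $\Gamma_k$, all edges between $x$ and $(x,a)$, and all edges between $(x,a)$ and $(y,b)$ for which $xy\in E(\Gamma_k)$ and $a,b$ are compatible. Each unlabelled vertex has exactly one labelled neighbour. Two distinct unlabelled vertices are adjacent in $J_k(H)$ exactly when their labelled neighbours are equal, or when their labelled neighbours are adjacent in $Y_k(H)$ and they themselves are not. So $J_k(H)$ is obtained from $Y_k(H)$ by an interpretation which does not depend on $k$.

We claim that if $k>2\rho$, then every ball of radius $\rho$ in $Y_k(H)$ has treewidth at most $3\rho+2$. The map sending $x$ and $(x,a)$ to $x$ does not increase distances, so the ball lies over a ball $\Gamma'$ of radius $\rho$ in $\Gamma_k$. This ball contains at most one junction. It is therefore a path or a subdivided claw, with at most $3\rho+1$ nodes. Root $\Gamma'$ at its junction if it has one, and arbitrarily otherwise. Then each value of a node is compatible with at most one value of its parent. Hence the unlabelled vertices over $\Gamma'$ induce a forest, and adding the nodes of $\Gamma'$ proves the claim.

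Since $k_i\to\infty$, for each $\rho$ the claim applies to all but finitely many of the graphs $Y_{k_i}(H_i)$. These graphs thus form a class of locally bounded treewidth. By Theorem~\ref{thm:nd} and Lemma~\ref{lem:interp}, the graphs $J_{k_i}(H_i)$ form a stable class, a contradiction.
\end{proof}

It remains to remove the assumption that $G$ has at most one $k$-clique. This is the isolation technique of Valiant and Vazirani~\cite{vv}, whose parameterised form goes back to~\cite{dfr}. We include the short proof of the version we need.

\begin{lemma}
\label{lem:isolate}
Given an $n$-vertex graph $G$ and $k\le n$, one can sample in polynomial time a graph $G'$ with the following properties, where $L=O(\log n)$. If $G$ has no $k$-clique, then neither has $G'$. Otherwise $G'$ has exactly one $k$-clique with probability at least $(8L)^{-k}$.
\end{lemma}

\begin{proof}
Take $k$ disjoint copies $V_1,\dots,V_k$ of $V(G)$, and join two vertices from different copies if they are adjacent in $G$. This graph has a $k$-clique if and only if $G$ has one, and each of its $k$-cliques meets every $V_i$. Let $L$ be the least power of two with $L\ge\log_2n+2$. For each $i$, choose $a_i\in[L]$ uniformly and keep each vertex of $V_i$ independently with probability $2^{-a_i}$. Let $G'$ be induced by the vertices which are kept.

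Process the sets $V_i$ in order. Suppose that after $i-1$ steps some $k$-clique survives, and that all surviving $k$-cliques agree on $V_1,\dots,V_{i-1}$. Let $m\ge1$ be the number of vertices of $V_i$ which lie in surviving $k$-cliques. With probability $1/L$, the number $q=2^{-a_i}$ satisfies $1/4<mq\le1/2$. Then exactly one of these $m$ vertices is kept with probability
\[
mq(1-q)^{m-1}\ge mq(1-mq)\ge1/8 .
\]
In that case our assumption also holds after $i$ steps.
\end{proof}

Combining Lemmas~\ref{lem:reduction} and~\ref{lem:is}--\ref{lem:isolate} we obtain our main result.

\begin{theorem}
\label{thm:main}
There is a decidable stable class $\CCC$ of graphs with the following property. If \textsc{Independent Set} is fpt on $\CCC$, and in particular if FO model checking is fpt on $\CCC$, then every problem in $\Wone$ has a randomised fpt algorithm with bounded error.
\end{theorem}

\begin{proof}
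We have seen that $\CCC$ is decidable and stable. Suppose that we have an fpt algorithm for \textsc{Independent Set} on $\CCC$. We may assume that it stops within its time bound on all inputs. It suffices to solve \textsc{Clique} for $k\ge4$.

Given a graph with at most one $k$-clique, compute $H$ by Lemma~\ref{lem:reduction} and ask whether $J_k(H)$ has an independent set of size $\kappa$. The number $\kappa$ depends only on $k$, and $J_k(H)$ has at most $\kappa|V(H)|^2$ vertices, so this takes fpt time. By Lemma~\ref{lem:is}, the answer tells us correctly whether the graph has a $k$-clique with probability at least $2/3$. Repeating this test and taking the majority makes the error exponentially small.

Given an arbitrary graph $G$, sample $M=3(8L)^k$ graphs independently by Lemma~\ref{lem:isolate}. Test each of them with error at most $1/(10M)$, and accept if some test accepts. If $G$ has no $k$-clique, we accept with probability at most $1/10$. If it has one, then with probability at least $1-e^{-3}$ some sample has exactly one, and so we accept with probability more than $2/3$. Finally, $M\le f(k)n$ for a computable function $f$, so the running time is fpt.
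\end{proof}

\begin{remark}
The theorem does not rest on the requirement that fpt running times have a computable dependence on the parameter. Suppose only that, for some constant $c$, each fixed sentence can be evaluated on $\CCC$ in time $O(n^c)$. Hard-wiring the algorithm and its time bound for each $k$, the same proof gives a constant $c'$ such that, for every fixed $k$, one can detect $k$-cliques in all graphs in randomised time $O(n^{c'})$.
\end{remark}

\section{Differential games on stable classes}
\label{sec:games}

The approach of~\cite{ggk} needs a bound on the number of vertices which can be pairwise distinguished in the $m$-round differential game. Such a bound is proved there for interpretations of nowhere dense classes. We show that it can fail on a stable class. The example is of a kind familiar from the theory of finite covers~\cite{emi}: any two points can be exchanged by an automorphism, but not by an involution.

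The labelled graph $X_n$ has $n$ unlabelled vertices, called \emph{points}. For each pair $\{u,v\}$ of points it has a \emph{gadget}, which is a cycle $z_0,\dots,z_{11}$ in which $z_i$ has label $i\bmod3$. The vertices $z_0,z_6$ are adjacent to $u$, and $z_3,z_9$ are adjacent to $v$. There are no other edges. Rotating the gadget by three steps exchanges the roles of $u$ and $v$. Hence every permutation of the points extends to an automorphism, and the extension can be chosen on each gadget independently.

\begin{theorem}
\label{thm:game}
The class $\{X_n:n\ge2\}$ is stable, and the Spoiler wins the $13$-round differential game between any two distinct points of $X_n$.
\end{theorem}

\begin{proof}
Suppose that a formula $\varphi$ has a sufficiently long ladder $(\bar a_i,\bar b_i)$ in some $X_n$. Let $S_i$ be the set of points which occur in $\bar a_i\bar b_i$ or are attached to a gadget meeting it. The size of $S_i$ is bounded in terms of $\varphi$. By the sunflower lemma we may assume that all pairwise intersections of the $S_i$ equal one set $S$. For a set $S'$ of points, write $X[S']$ for the subgraph formed by $S'$ and the gadgets of its pairs.

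By the pigeonhole principle there are $i<j$ and an isomorphism $\theta\colon X[S_i]\to X[S_j]$ which fixes $X[S]$ pointwise and maps $\bar a_i\bar b_i$ to $\bar a_j\bar b_j$. The map $\theta\cup\theta^{-1}$ extends to an automorphism of $X_n$: fix the other points, and choose any compatible map on each remaining gadget. This automorphism exchanges $\bar a_i\bar b_i$ with $\bar a_j\bar b_j$. So $\varphi(\bar a_i;\bar b_j)$ holds if and only if $\varphi(\bar a_j;\bar b_i)$ does, which is impossible in a ladder. This proves stability.

Now let $a_0=u$ and $b_0=v$ be distinct points, with gadget $z_0,\dots,z_{11}$ as above. The Spoiler plays $a_1=z_0\in D(u,v)$. The Duplicator has to answer with a neighbour $b_1$ of $v$, which has label $0$ and differs from $z_0$. Let $z_j^*$ be the vertex $j$ steps after $b_1$ on its cycle, in the direction of increasing labels. Then $z_j^*\ne z_j$, and the two have the same label. The only neighbour of $z_{j+1}$ with this label is $z_j$, so $z_{j+1}\in D(z_j,z_j^*)$. The Spoiler can therefore play $z_1,\dots,z_{11}$ in turn as $a$-vertices, and the Duplicator is forced to answer $z_1^*,\dots,z_{11}^*$.

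In the last round the Spoiler plays some $z_j$ again as an $a$-vertex, from a set which does not contain $z_j^*$. There are three cases.
\begin{enumerate}
\item If $b_1$ lies in the gadget of $\{v,w\}$ with $w\ne u$, he plays $z_3\in D(u,v)$. The only point adjacent to $z_3^*$ is $w$, so $z_3^*\notin D(u,v)$.
\item If $b_1=z_3$, he plays $z_2\in D(z_0,z_3)$. Here $z_2^*=z_5\notin D(z_0,z_3)$.
\item If $b_1=z_9$, he plays $z_{10}\in D(z_0,z_9)$. Here $z_{10}^*=z_7\notin D(z_0,z_9)$.
\end{enumerate}
In each case the Duplicator cannot repeat her earlier answer, and loses.
\end{proof}

\section{Discussion and open problems}
\label{sec:open}

On hereditary classes, tractability of FO model checking is a model-theoretic dividing line. Theorem~\ref{thm:main} shows that on general classes no condition which follows from stability can guarantee tractability, assuming that $\Wone$ has no randomised fpt algorithms. Besides dependence, this rules out conditions such as simplicity and the absence of the strict order property. Our hard sentences are existential, so the difficulty lies entirely in finding one rare tuple.

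\subsection{Limits of the result}

Our reduction is randomised, and it gives $\Wone$-hardness. This is weaker than the deterministic $\mathrm{AW}[*]$-hardness known for hereditary classes which are not dependent~\cite{flipbreak}. For existential sentences $\Wone$ is the best one can get, since their model checking problem is in $\Wone$ on all graphs. The classes in Theorems~\ref{thm:main} and~\ref{thm:game} are not hereditary, and neither theorem concerns the hereditary versions of the questions in~\cite{ggk}.

\subsection{Open problems}

\begin{enumerate}
\item Is there a stable class on which model checking is $\Wone$-hard under deterministic reductions? Our method would require an efficient construction of graphs which satisfy arbitrarily many axioms of $S_\alpha$.
\item Is there a stable, or dependent, class on which model checking is $\mathrm{AW}[*]$-hard? Or does it always reduce to existential model checking?
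\item The theory $S_\alpha$ is not superstable. Is model checking fpt on every class all of whose ultraproducts are superstable, or have finite dp-rank?
\item Interpretations of nowhere dense classes in dimension greater than one are stable, but need not be monadically dependent. Is model checking fpt on them when the preimage is not part of the input?
\end{enumerate}

\end{document}
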